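\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\Omega}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ca}{\mathrm{Cap}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal capacity estimates]{Optimal capacity estimates for the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give the optimal form of the estimate of Benelkourchi, Guedj and Zeriahi for the capacity of the sublevel sets of a plurisubharmonic function whose Monge-Amp\`ere measure is dominated by capacity. To show that it is attained, we prove the exact isocapacitary inequality in the ball of $\C^n$: among compact subsets of given volume, concentric balls have the least Monge-Amp\`ere capacity. No symmetry is assumed. As a consequence we obtain Talenti's comparison theorem for the complex Monge-Amp\`ere equation.
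\end{abstract}

\maketitle

{2020 Mathematics Subject Classification:} {\it 32W20, 32U20, 32U05}.

\section{Introduction}

S.~Ko\l odziej showed in \cite{K2} that one can bound the solution of $(dd^c\f)^n=\mu$ by comparing $\mu$ with the Monge-Amp\`ere capacity. S.~Benelkourchi, V.~Guedj and A.~Zeriahi \cite{BGZ1} extended his method to unbounded solutions. We establish here the optimal form of their estimate, and construct measures for which it is an equality.

Let $\W\subset\C^n$ be a bounded hyperconvex domain and $\B$ the unit ball. We write $\MA(u)=(dd^cu)^n$, normalized by $\MA(\log|z|)=\delta_0$, and $|K|$ for the Lebesgue measure of $K$. The capacity of a Borel set $K\subset\W$ is
$$
\Ca_\W(K)=\sup\Big\{\int_K\MA(u)\ ;\ u\in PSH(\W),\ -1\le u\le0\Big\}.
$$
We use the following classes of U.~Cegrell \cite{Ce1,Ce2,Ce3}, with the notation of \cite{BGZ1}.
\begin{itemize}
\item $\mT(\W)$ consists of the bounded plurisubharmonic (psh) functions with boundary limit $0$ and finite Monge-Amp\`ere mass.
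\item $\mF(\W)$ consists of the limits of decreasing sequences in $\mT(\W)$ with uniformly bounded masses.
\item $DMA(\W)$ consists of the negative psh functions which coincide locally with elements of $\mF(\W)$.
\item $\mN(\W)\supset\mF(\W)$ consists of the functions in $DMA(\W)$ whose least maximal psh majorant is $0$.
\end{itemize}

The result to be improved is Theorem C (Theorem 5.1) of \cite{BGZ1}. Let $\e$ be nonincreasing, set $F_\e(c)=c\,[\e(-\frac1n\ln c)]^n$, and let $\mu$ be a finite measure with $\mu\le F_\e(\Ca_\W)$. Then the solution $\f\in\mF(\W)$ of $\MA(\f)=\mu$ satisfies, for $x\geq 0$,
\begin{equation}\label{old}
\Ca_\W(\f<-s)\le e^{-nx}\quad\text{if}\quad s\ge e\int_0^x\e(y)\,dy+e\,\e(0)+\mu(\W)^{1/n}.
\end{equation}

We allow any nondecreasing $F:[0,\infty[\,\to[0,\infty[$ which is positive on $]0,\infty[$ and satisfies $F(0)=F(0^+)=0$. A positive Radon measure $\mu$ is {\it $F$-dominated} if $\mu(K)\le F(\Ca_\W(K))$ for all compact sets $K\subset\W$. We set
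$$
H(\tau)=H_F(\tau):=\int_0^\tau F(t^{-n})^{1/n}\,dt
$$
and assume that this integral converges at $0$. This is no restriction when $\mu$ is finite and nonzero, since $F$ can be replaced by $\min(F,\mu(\W))$. The function $H$ is concave and strictly increasing. We agree that $H^{-1}(s)=+\infty$ for $s\ge H(\infty)$.

\vskip.2cm
\noindent{\bf Theorem A.} {\it If $\mu$ is $F$-dominated, there is a unique $\f\in\mN(\W)$ with $\MA(\f)=\mu$, and
\begin{equation}\label{main}
\Ca_\W(\f<-s)\le\big[H^{-1}(s)\big]^{-n}\quad\text{for all }s>0.
\end{equation}
In particular $\f\ge-H(\infty)$. If $\mu$ is finite, then $\f\in\mF(\W)$.}
\vskip.2cm

For $F=\min(F_\e,\mu(\W))$ one has $H(e^x)\le\int_0^x\e+\mu(\W)^{1/n}$. Thus in \eqref{old} {\it the factor $e$ can be replaced by $1$ and the term $e\,\e(0)$ deleted}. This changes the order of decay. When $\mu\le\Ca_\W$, for instance, \eqref{old} gives $O(e^{-ns/e})$, whereas \eqref{main} gives $\mu(\W)e^{-n(s-1)}$ for $s\ge1$. Theorem A is proved in {\it section 3}, from an inequality for sublevel sets established in {\it section 2}.

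\vskip.1cm
To show that \eqref{main} is attained, one must check the domination on {\it all} compact sets with no loss in the constants. This calls for exact isocapacitary inequalities. Let $\W^\sharp$ be the ball centered at $0$ whose closure has the same transfinite diameter as $\overline\W$. Thus $\B^\sharp=\B$, and $\W^\sharp$ is no larger than any ball containing $\W$. In {\it section 4} we prove:

\vskip.2cm
\noindent{\bf Theorem B.} {\it For every Borel set $K\subset\W$,
$$
|K|\le|\W^\sharp|\,\exp\big(-2n\,\Ca_\W(K)^{-1/n}\big).
$$
When $\W=\B$, equality holds for all concentric balls.}
\vskip.2cm

An estimate of this form with an additional polynomial factor was obtained in \cite{ACKPZ}, and the removal of that factor was asked for in \cite[Section 5.2]{DGZ}. J.~Deng, J.~Wang, X.-J.~Wang and B.~Zhou \cite[Theorem 1.3]{DWWZ} recently removed it. They obtain, in the ball, the constant $\exp(1+\frac12+\dots+\frac1n)\,|\B|$. For $n\ge2$ the exact constant $|\B|$ was known for $S^1$-invariant sets, through the work of R.~Berman and B.~Berndtsson \cite{BBe} (see \cite[Section 4]{WZ}). Our proof follows another route. It rests on a P\'olya inequality for the transfinite diameter in $\C^n$ (Theorem \ref{polya}), which we have not found in the literature.

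In {\it section 5} we settle the optimality of Theorem A.

\vskip.2cm
\noindent{\bf Theorem C.} {\it There is an $F$-dominated measure for which \eqref{main} is an equality for every $s>0$, in each of the following cases:
\begin{itemize}
\item[(i)] $\W$ is arbitrary and $F$ is concave;
\item[(ii)] $\W=\B$ and $F(c)=\Phi(\exp(-2nc^{-1/n}))$ with $\Phi$ concave.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iii)] if $\W$ is arbitrary and, near $c=0$, $F(c)/c$ is nondecreasing and $F(c)\ge c^N$ for some $N$, there are a finite $F$-dominated measure and a constant $C$ such that $\Ca_\W(\f<-s)\ge[H^{-1}(s+C)]^{-n}$ for all $s>0$.
\end{itemize}}
\vskip.2cm

Case (iii) covers the functions $\min(F_\e,M)$ whenever $\e$ decays at most exponentially. In that generality we obtain optimality only up to the additive constant $C$. Some lower bound on $F$ is needed: if $F(c)=\exp(-Ac^{-1/n})$ with $A>2n$, testing on small balls shows that only $\mu=0$ is $F$-dominated.

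Theorems A and B together give the analogue of G.~Talenti's theorem \cite{T}.

\vskip.2cm
\noindent{\bf Corollary D.} {\it Let $0\le f\in L^1(\W)$ and let $f^\sharp$ be its symmetric decreasing rearrangement. Let $\f\in\mF(\W)$ and $\psi\in\mF(\W^\sharp)$ solve $\MA(\f)=f\,dV$ and $\MA(\psi)=f^\sharp dV$. Then
$$
|\{\f<-s\}|\le|\{\psi<-s\}|\quad\text{for all }s>0.
$$
In particular, if $R$ is the radius of $\W^\sharp$,
$$
\sup_\W|\f|\le\sup_{\W^\sharp}|\psi|=\int_0^\infty\Big(\int_{|z|<Re^{-t}}f^\sharp\,dV\Big)^{1/n}dt .
$$}

For the counterpart of \eqref{old} on compact K\"ahler manifolds, which we do not consider, see \cite{BGZ2}.

\section{Capacity of sublevel sets}

We first recall some standard facts (see \cite{BT1,Ce1,GZ}). For $u\in\mT(\W)$ put $E(u)=\int_\W(-u)\MA(u)$. If $u\le v$ are in $\mT(\W)$, integration by parts gives
$$
E(u)-E(v)=\sum_{j=0}^n\int_\W(v-u)(dd^cu)^j\wedge(dd^cv)^{n-j},
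$$
and shows that the terms of this sum increase with $j$. Hence
\begin{equation}\label{conc}
0\le E(u)-E(v)\le(n+1)\int_\W(v-u)\,\MA(u).
\end{equation}

If $A\Subset\W$ is open or compact, its regularized relative extremal function $h_A$ belongs to $\mT(\W)$ and $E(h_A)=\Ca_\W(A)$. By \eqref{conc}, for $a>0$ and $w\in\mT(\W)$,
\begin{equation}\label{dir}
w\le-a\ \text{ on }A\quad\Longrightarrow\quad a^{n+1}\Ca_\W(A)\le E(w).
\end{equation}
If $K\subset\W$ is compact and $K_\delta$ is its closed $\delta$-neighborhood, then for small $\delta$ the function $h_{K_\delta}$ extends continuously to $\overline\W$ \cite[Section 4.5]{Kl}. Moreover $\Ca_\W(K_\delta)\to\Ca_\W(K)$ as $\delta\to0$.

Finally, if $w\le v$ are locally bounded psh functions on an open set, Demailly's inequality for $\MA(\max(w,v))$ yields
\begin{equation}\label{contact}
\one_{\{w=v\}}\MA(w)\le\MA(v).
\end{equation}

For a bounded upper semi-continuous function $f$ on $\W$, let $P(f)$ be the largest psh function below $f$. The next lemma is well known (see \cite{GLZ} in the compact setting).

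\begin{lem}\label{orth}
If $f$ is also quasi-continuous, then $\MA(P(f))$ is carried by $\{P(f)=f\}$.
\end{lem}

\begin{proof}
Let $f_j$ be bounded continuous functions decreasing to $f$, so that $P(f_j)$ decreases to $P(f)$. By balayage, $\MA(P(f_j))$ vanishes on the open set $\{P(f_j)<f_j\}$. For $j\ge k$ this set contains $\{P(f_k)<f\}$. Thus $(f-P(f_k))_+\MA(P(f_j))=0$. The function $(f-P(f_k))_+$ is bounded and quasi-continuous, so the Bedford-Taylor convergence theorem allows us to let $j\to\infty$. We conclude by letting $k\to\infty$.
\end{proof}

The proof of \eqref{old} iterates the inequality $t^n\Ca_\W(\f<-s-t)\le\mu(\f<-s)$, which discards the capacity of the larger sublevel set. The following inequality retains it, as Gr\"otzsch's inequality does in one variable. A comparison of the capacities of sublevel sets at different levels is also used in \cite[Section 6]{DWWZ}, to prove a critical Moser-Trudinger inequality, and we claim no priority for this step. The idea of differentiating the energy of an envelope is due to R.~Berman and S.~Boucksom \cite{BBo}.

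\begin{pro}\label{series}
Let $\f\in\mT(\W)$ and $s,t,M>0$. If $\int_{\{\f<-s\}}\MA(\f)\le M$, then
$$
\Ca_\W(\f<-s-t)^{-1/n}\ \ge\ \Ca_\W(\f<-s)^{-1/n}+t\,M^{-1/n}.
$$
\end{pro}

\begin{proof}
The set $U=\{\f<-s\}$ is open and relatively compact, and we may assume it is not empty. Put
$$
h=h_U,\qquad v=\max(\f,-s-t)+s,\qquad \psi=\min(v,0).
$$
Then $h=-1$ on $U$ and $-t\one_U\le\psi\le0$. The measures $\MA(v)$ and $\MA(\f)$ have the same total mass, because $v=\f+s$ near $\partial\W$. They agree on $\{\f>-s-t\}\supset\W\setminus U$ by \cite{BT2}. Therefore $\int_U\MA(v)\le M$.

For $\lambda\ge0$ set $w_\lambda=P(h+\lambda\psi)$. Since $\psi\ge th$, we have $(1+\lambda t)h\le w_\lambda\le h$. So $w_\lambda\in\mT(\W)$ and $w_0=h$. By Lemma \ref{orth}, $\MA(w_\lambda)$ is carried by $C_\lambda=\{w_\lambda=h+\lambda\psi\}$. On $U$ the obstacle is the psh function $-1+\lambda v$, so \eqref{contact} gives
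$$
\int_U\MA(w_\lambda)\le\lambda^n\int_U\MA(v)\le\lambda^nM .
$$
If $0\le\lambda'<\lambda$, then $w_\lambda\le w_{\lambda'}$, and on $C_\lambda$ we have $w_{\lambda'}-w_\lambda\le(\lambda-\lambda')\,t\,\one_U$. It follows from \eqref{conc} that
$$
E(w_\lambda)-E(w_{\lambda'})\le(n+1)(\lambda-\lambda')\lambda^n\,tM .
$$
Summing over finer and finer subdivisions of $[0,\lambda]$, we get $E(w_\lambda)\le E(h)+\lambda^{n+1}tM$. Now $w_\lambda\le-1-\lambda t$ on $\{\f<-s-t\}$, so by \eqref{dir}
$$
(1+\lambda t)^{n+1}\,\Ca_\W(\f<-s-t)\le\Ca_\W(U)+\lambda^{n+1}tM .
$$
Put $a=\Ca_\W(U)^{-1/n}$ and $b=tM^{-1/n}$, and choose $\lambda t=b/a$. The right-hand side becomes $(a+b)/a^{n+1}$, whence $\Ca_\W(\f<-s-t)\le(a+b)^{-n}$.
\end{proof}

\section{Measures dominated by capacity}

From now on we write $m(t)=F(t^{-n})$. This function is nonincreasing, tends to $0$ at infinity, and $H'=m^{1/n}$ at its points of continuity. We need three known results.
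\begin{itemize}
\item {\it Comparison} \cite[Corollary 3.2]{ACCH}. Let $u\in\mN(\W)$ and $v\in DMA(\W)$. If $\MA(u)$ vanishes on pluripolar sets and $\MA(u)\le\MA(v)$, then $v\le u$.
\item {\it Existence} \cite{Ce2}. A finite measure which vanishes on pluripolar sets is the Monge-Amp\`ere measure of a function in $\mF(\W)$.
\item {\it Approximation} \cite{Ce2,K1}. A Radon measure which vanishes on pluripolar sets is the increasing limit of measures $\MA(\f_j)$ with $\f_j\in\mT(\W)$.
\end{itemize}
Observe also that a psh function $\f\le0$ belongs to $\mN(\W)$ if, for every $a>0$, there is $\psi\in\mF(\W)$ with $\f\ge\psi-a$.

\begin{proof}[Proof of Theorem A]
By inner regularity, $\mu(A)\le F(\Ca_\W(A))$ for all Borel sets $A$ of finite capacity. In particular $\mu$ vanishes on pluripolar sets, and uniqueness follows by comparison.

\vskip.1cm
\noindent{\it The a priori estimate.} Let $u\in\mT(\W)$ satisfy $\MA(u)\le\mu$. Put $\tau(s)=\Ca_\W(u<-s)^{-1/n}>0$, and let $J$ be the interval of those $s>0$ for which $\tau(s)<\infty$. Proposition \ref{series} with $M=m(\tau(s))$ gives
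$$
\tau(s+t)\ge\tau(s)+t\,m(\tau(s))^{-1/n},\qquad s\in J,\ t>0 .
$$
Thus $\tau$ is strictly increasing on $J$. Hence $m$ is continuous at $\tau(s)$ for all but countably many $s\in J$. For such $s$,
$$
\liminf_{t\to0^+}\frac{H(\tau(s+t))-H(\tau(s))}{t}\ge H'(\tau(s))\,m(\tau(s))^{-1/n}=1 .
$$
The nonnegative increasing function $H\circ\tau$ therefore has derivative at least $1$ almost everywhere on $J$, so $H(\tau(s))\ge s$ on $J$. This proves $\tau(s)\ge H^{-1}(s)$ for all $s>0$.

\vskip.1cm
\noindent{\it Passing to the limit.} Choose $\f_j\in\mT(\W)$ with $\MA(\f_j)$ increasing to $\mu$. By comparison, $\f_j$ decreases to some function $\f$. The set $\{\f<-s\}$ is the increasing union of the open sets $\{\f_j<-s\}$, so \eqref{main} holds. In particular $\f\not\equiv-\infty$. If $H(\infty)<\infty$, the open set $\{\f<-H(\infty)\}$ has capacity zero, hence is empty. If $\mu$ is finite, then $\f\in\mF(\W)$ by definition.

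In general, \eqref{main} shows that $\one_{\{\f<-s\}}\mu$ is finite for each $s>0$. Write it as $\MA(\psi_s)$ with $\psi_s\in\mF(\W)$. Since $\{\f\ge-s\}\subset\{\f_j>-2s\}$,
$$
\MA(\f_j)\le\MA(\psi_s)+\MA(\max(\f_j,-2s))\le\MA\big(\psi_s+\max(\f_j,-2s)\big).
$$
By comparison $\f_j\ge\psi_s-2s$, hence $\f\ge\psi_s-2s$. Thus $\f\in\mN(\W)$, and $\MA(\f)=\mu$ by continuity along decreasing sequences.
\end{proof}

Let $\chi:\R^-\to\R^-$ be increasing and $C^1$, with $\chi(0)\ne0$ and $\chi(-\infty)=-\infty$. By \cite[Proposition 3.2]{BGZ1}, the weighted energy class $\mE_\chi(\W)$ consists of those $u\in\mF(\W)$ for which $\chi\circ u\in L^1(\MA(u))$.

\begin{cor}\label{energy}
If $\mu$ is finite and $F$-dominated, then
$$
\int_\W(-\chi)\circ\f\,d\mu\le-\chi(0)\mu(\W)+\int_0^\infty\chi'(-H(t))\,F(t^{-n})^{1+1/n}\,dt .
$$
In particular $\f\in\mE_\chi(\W)$ when the last integral converges.
\end{cor}

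\begin{proof}
The left-hand side equals $-\chi(0)\mu(\W)+\int_0^\infty\chi'(-s)\,\mu(\f<-s)\,ds$. By \eqref{main} we have $\mu(\f<-s)\le m(H^{-1}(s))$. It remains to substitute $s=H(t)$.
\end{proof}

For example, if $\mu\le\Ca_\W$ is finite, then $e^{-\alpha\f}\in L^1(\mu)$ for all $\alpha<n$. The weight given by \cite[Theorem C]{BGZ1} corresponds to $\alpha=n/(2e)$. We shall see that $\alpha=n$ fails on every domain.

\section{Volume and transfinite diameter}

Fix $k\ge1$. Let $N$ be the number of multi-indices $\alpha\in\mathbb N^n$ with $|\alpha|\le k$, and let $\ell=\frac n{n+1}kN$ be the sum of their lengths. Consider the Vandermonde determinant
$$
\Delta(x_1,\dots,x_N)=\det\big(x_j^\alpha\big)_{|\alpha|\le k,\ 1\le j\le N},\qquad x_j\in\C^n .
$$
The transfinite diameter of a compact set $K\subset\C^n$ is
$$
d(K)=\lim_{k\to\infty}\big(\max_{K^N}|\Delta|\big)^{1/\ell}.
$$
The limit exists by \cite{Za}. It is monotone, invariant under translations, and satisfies $d(rK)=r\,d(K)$ for $r>0$. Note that $|\Delta|$ is unchanged when the same unitary map is applied to all the $x_j$.

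\begin{thm}\label{polya}
Let $K\subset\C^n$ be compact with $|K|>0$, and let $K^*$ be the closed ball centered at $0$ with $|K^*|=|K|$. Then $d(K)\ge d(K^*)$.
\end{thm}

For $n=1$ this is a classical theorem of P\'olya. We shall use it through its consequence for lemniscates \cite[Theorems 5.2.5 and 5.3.5]{Ra}: if $Q$ is a monic polynomial of degree $j\ge1$ in one variable, then
\begin{equation}\label{lemn}
|\{|Q|\le t\}|\le\pi t^{2/j}.
\end{equation}
The proof of Theorem \ref{polya} is a Steiner symmetrization along complex lines, based on the following lemma.

\begin{lem}\label{hom}
Let $p$ be a homogeneous polynomial on $\C^N$. Let $f_1,\dots,f_N:\C\to[0,1]$ be measurable with compact support, and let $D_j$ be the disc centered at $0$ of area $\int f_j\,dA$. Then
$$
\int_{\C^N}|p(w)|^2\prod_jf_j(w_j)\,dV(w)\ge\int_{D_1\times\dots\times D_N}|p|^2\,dV .
$$
\end{lem}

\begin{proof}
We may assume that each $D_j$ has positive area. Let $Q_{j,i}$ be the monic orthogonal polynomial of degree $i$ for the measure $f_j\,dA$. For $i\ge1$, \eqref{lemn} gives
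\begin{align*}
\int|Q_{j,i}|^2f_j\,dA&=\int_0^\infty2t\int_{\{|Q_{j,i}|>t\}}f_j\,dA\,dt\\
&\ge\int_0^\infty2t\,\big(|D_j|-\pi t^{2/i}\big)_+dt=\int_{D_j}|w|^{2i}dA .
\end{align*}
For $i=0$ the two extreme terms are equal.

Write $p=\sum_{|\beta|=q}c_\beta w^\beta$. The products $Q_\beta=\prod_jQ_{j,\beta_j}(w_j)$ are orthogonal for the product weight. The polynomial $p-\sum_{|\beta|=q}c_\beta Q_\beta$ has degree less than $q$, so it is a combination of the $Q_\gamma$ with $|\gamma|<q$. Therefore
$$
\int|p|^2\prod_jf_j\,dV\ge\sum_{|\beta|=q}|c_\beta|^2\prod_j\int_{D_j}|w|^{2\beta_j}dA=\int_{D_1\times\dots\times D_N}|p|^2dV . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{polya}]
Fix $k$ and a ball $B_R$ centered at $0$ which contains $K$. For measurable $f$ with $0\le f\le\one_{B_R}$, set
$$
G(f)=\int_{(\C^n)^N}|\Delta|^2\prod_jf(x_j)\,dV(x_j)=N!\,\det\Big(\int z^\alpha\bar z^\beta f\,dV\Big)_{|\alpha|,|\beta|\le k}.
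$$

\noindent{\it Symmetrization decreases $G$.} Given a unit vector $\xi$, write $z=z'+w\xi$ with $z'\perp\xi$ and $w\in\C$. Let $S_\xi f$ be the indicator function of $\{|w|<r(z')\}$, where $\pi r(z')^2=\int f(z'+w\xi)\,dA(w)$. Then $0\le S_\xi f\le\one_{B_R}$ and $\int S_\xi f=\int f$.

We claim that $G(S_\xi f)\le G(f)$. By unitary invariance we may take $\xi=(0,\dots,0,1)$. Write $x_j=(z_j',w_j)$ and fix $z_1',\dots,z_N'$. Each term in the expansion of $\Delta$ has the same total degree $\sum_{|\alpha|\le k}\alpha_n$ in $(w_1,\dots,w_N)$. So $\Delta$ is homogeneous in these variables, and the claim follows from Lemma \ref{hom} and Fubini's theorem.

\vskip.1cm
\noindent{\it Balls minimize $G$.} Consider the set of $f$ such that
$$
0\le f\le\one_{B_R},\qquad\int f\,dV=|K|,\qquad G(f)\le G(\one_K).
$$
It is nonempty and stable under every $S_\xi$. It is weak-$*$ compact in $L^\infty(B_R)$, because $G(f)$ is a polynomial in finitely many moments of $f$. Choose $f$ in this set minimizing $\int|z|^2f\,dV$. For every $\xi$,
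$$
0\ge\int|z|^2(f-S_\xi f)\,dV=\int\big(|w|^2-r(z')^2\big)(f-S_\xi f)\,dV .
$$
The last integrand is nonnegative, so $f=S_\xi f$ almost everywhere.

Hence $f$ is invariant under all the maps $z'+w\xi\mapsto z'+e^{i\theta}w\xi$. These generate $U(n)$, so $f(z)=\phi(|z|)$ almost everywhere for some function $\phi$. The equality $f=S_\xi f$ then says that, for almost every $z'$, the restriction of $\phi$ to $]|z'|,\infty[$ is a.e.\ the indicator function of an initial segment. Letting $z'\to0$ we find $f=\one_{K^*}$ a.e. Thus $G(\one_{K^*})\le G(\one_K)$.

\vskip.1cm
\noindent{\it Conclusion.} Write $K^*=\overline B_r$ and let $0<\eta<r$. The submean inequality in each variable $x_j$ gives
$$
\max_{(\overline B_{r-\eta})^N}|\Delta|^2\le|B_\eta|^{-N}G(\one_{K^*})\le\Big(\frac{|K|}{|B_\eta|}\Big)^N\max_{K^N}|\Delta|^2 .
$$
Since $N/\ell\to0$, we obtain $d(\overline B_{r-\eta})\le d(K)$. Now let $\eta\to0$.
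\end{proof}

We next relate the transfinite diameter to the capacity. Let $\mL$ be the class of psh functions on $\C^n$ bounded above by $\log^+|z|+O(1)$. For a nonpluripolar compact set $L$ and $q\in C^0(L)$, set
$$
V_{L,q}=\big(\sup\{v\in\mL\ ;\ v\le q\text{ on }L\}\big)^*,\qquad V_L=V_{L,0}.
$$
For $v,w\in\mL$ which are both equal to $\log^+|z|+O(1)$, set
$$
I(v,w)=\sum_{j=0}^n\int_{\C^n}(v-w)(dd^cv)^j\wedge(dd^cw)^{n-j}.
$$
This is nondecreasing in $v$, and $I(v+c,w)=I(v,w)+(n+1)c$ for constants $c$. We use the following two theorems.
\begin{itemize}
\item {\it Rumely's formula} (\cite{Ru}, \cite[Corollary A]{BBo}). If $K,L$ are nonpluripolar compact sets, then $I(V_K,V_L)=n\log\big(d(L)/d(K)\big)$.
\item {\it Differentiability} \cite[Theorem B and Section 1]{BBo}. The measure $\MA(V_{L,q})$ is carried by $L\cap\{V_{L,q}=q\}$. The function $\lambda\mapsto I(V_{L,\lambda q},V_L)$ is concave and differentiable, with derivative $(n+1)\int q\,\MA(V_{L,\lambda q})$.
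\end{itemize}

\begin{pro}\label{diam}
For every compact set $K\subset\W$,
$$
d(K)\le d(\overline\W)\exp\big(-\Ca_\W(K)^{-1/n}\big).
$$
\end{pro}

\begin{proof}
Replacing $K$ by $K_\delta$ and letting $\delta\to0$ at the end, we may assume that $c=\Ca_\W(K)>0$, that $u=h_K$ is continuous on $L=\overline\W$, and that $u=-1$ on $K$.

Put $v_\lambda=V_{L,\lambda u}$ for $\lambda\ge0$. We have $v_\lambda\le\lambda u$ in $\W$, with equality $\MA(v_\lambda)$-almost everywhere. By \eqref{contact}, $\MA(v_\lambda)\le\lambda^n\MA(u)$ in $\W$. As $u=0$ on $\partial\W$,
$$
\frac d{d\lambda}I(v_\lambda,V_L)=(n+1)\int_\W u\,\MA(v_\lambda)\ge-(n+1)\lambda^nE(u)=-(n+1)\lambda^nc .
$$
Hence $I(v_\lambda,V_L)\ge-\lambda^{n+1}c$. On the other hand $v_\lambda+\lambda\le0$ on $K$, so $v_\lambda+\lambda\le V_K$. Consequently
$$
n\log\frac{d(L)}{d(K)}=I(V_K,V_L)\ge(n+1)\lambda-\lambda^{n+1}c .
$$
For $\lambda=c^{-1/n}$ the right-hand side equals $nc^{-1/n}$.
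\end{proof}

\begin{proof}[Proof of Theorem B]
By inner regularity we may assume that $K$ is compact with $|K|>0$. Theorem \ref{polya} and Proposition \ref{diam} give
$$
\frac{|K|}{|\W^\sharp|}=\Big(\frac{d(K^*)}{d(\overline\W)}\Big)^{2n}\le\Big(\frac{d(K)}{d(\overline\W)}\Big)^{2n}\le\exp\big(-2n\,\Ca_\W(K)^{-1/n}\big).
$$
The case of equality follows from $\Ca_\B(\overline B_r)=(-\log r)^{-n}$.
\end{proof}

Note that $|\W|\le|\W^\sharp|$. If $u\in\mF(\W)$ has Monge-Amp\`ere mass at most $1$, then $\Ca_\W(u<-s)\le s^{-n}$ by \cite[Corollary 2.5]{BGZ1}. Theorem B therefore yields
$$
|\{u<-s\}|\le|\W^\sharp|\,e^{-2ns},\qquad\int_\W e^{-2\gamma u}dV\le\frac n{n-\gamma}|\W^\sharp|\quad(0<\gamma<n).
$$
Both are equalities for $u=\log|z|$ in $\B$. This gives the best constant in \cite[Corollary 1.4]{DWWZ} on the ball.

\section{Extremal measures}

Let $g$ be the pluricomplex Green function of $\W$ with pole $z_0$. By \cite{De}, $g$ is continuous on $\overline\W\setminus\{z_0\}$, vanishes on $\partial\W$, and satisfies $\MA(g)=\delta_{z_0}$. For $t>0$, $\sigma_t=\MA(\max(g,-t))$ is a probability measure on $\{g=-t\}$. The function $\max(g/t,-1)$ is the relative extremal function of $\{g\le-t\}$. It follows that $\Ca_\W(g<-t)=t^{-n}$.

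Set $\Theta=dg\wedge d^cg\wedge(dd^cg)^{n-1}$ on $\W\setminus\{z_0\}$. For a smooth convex increasing function $\kappa$, the chain rule gives $\MA(\kappa\circ g)=((\kappa')^n)'(g)\,\Theta$ off the pole. Approximating $\max(\cdot,-t)$ by such functions gives Demailly's formula $\Theta=\int_0^\infty\sigma_t\,dt$.

Our model solution is the psh function
$$
\f_F=-H(-g).
$$
By concavity, $\f_F\ge m(a)^{1/n}g-H(a)$ for all $a>0$, so $\f_F\in\mN(\W)$. The chain rule and monotone approximation of $H$ give
\begin{equation}\label{model}
\MA(\f_F)=\mu_F:=\int_0^\infty\sigma_t\,(-dm(t)),
\end{equation}
with no mass at $z_0$ because $m(\infty)=0$. Since $\{\f_F<-s\}=\{g<-H^{-1}(s)\}$, the function $\f_F$ gives equality in \eqref{main} for every $s$. The question is whether $\mu_F$ is $F$-dominated. The next lemma answers it for $F(c)=c$. Its proof applies Picone's classical device $n$ times.

\begin{lem}\label{picone}
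The measure $\nu=n(-g)^{-n-1}\Theta$, extended with no mass at $z_0$, satisfies $\nu(K)\le\Ca_\W(K)$ for all compact sets $K\subset\W$.
\end{lem}

\begin{proof}
By inner regularity we may assume $z_0\notin K$. Put $u=h_{K_\delta}$ and $v=\max(g,-j)$, with $\delta$ small and $j$ large. These functions are continuous. Choose an open set $O\supset K$ such that $u=-1$ and $v=g$ near $\overline O$. Fix $0<\eta<1$. We claim that
\begin{equation}\label{pic}
n(1-\eta)^{n+1}\int_O\frac{dv\wedge d^cv\wedge(dd^cv)^{n-1}}{(-v)^{n+1}}\le\int_\W(-u-\eta)_+\MA(u).
\end{equation}
Regularize $u$ and $v$ by convolution near the compact set $\{u\le-\eta\}$. The regularized $u$ still equals $-1$ on $O$. As the regularizations converge uniformly, the right-hand side of \eqref{pic} converges and the left-hand side is lower semi-continuous. So it suffices to prove \eqref{pic} for smooth $u$ and $v$.

Set $a=(-u-\eta)_+$, which is Lipschitz with compact support, and $b=-v>0$. Set also
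$$
f=a/b,\qquad\theta=da-f\,db,\qquad\theta^c=d^ca-f\,d^cb .
$$
For $0\le k\le n$ let
$$
J_k=\int af^k\,(dd^cv)^k\wedge(dd^cu)^{n-k}\ge0 .
$$
For $k\le n-1$ let $T_k=(dd^cv)^k\wedge(dd^cu)^{n-1-k}$. Almost everywhere we have $d(af^k)=f^k(da+k\theta)$, with $da=-du$ on $\{a>0\}$ and $da=\theta=0$ on $\{a=0\}$. Stokes' theorem gives
\begin{align*}
J_k-J_{k+1}&=\int\Big[f^k(da+k\theta)\wedge d^ca-f^{k+1}\big(da+(k+1)\theta\big)\wedge d^cb\Big]\wedge T_k\\
&=(k+1)\int f^k\,\theta\wedge\theta^c\wedge T_k\ \ge\ 0 .
\end{align*}
In the second line we used the symmetry $da\wedge d^cb\wedge T_k=db\wedge d^ca\wedge T_k$. Hence
$$
J_0\ge J_{n-1}-J_n=n\int f^{n-1}\theta\wedge\theta^c\wedge(dd^cv)^{n-1}.
$$
On $O$ we have $a=1-\eta$ and $\theta=f\,dv$. Restricting the last integral to $O$ proves \eqref{pic}.

It follows that $(1-\eta)^{n+1}\nu(K)\le E(u)=\Ca_\W(K_\delta)$. Let $\eta\to0$ and $\delta\to0$.
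\end{proof}

\begin{proof}[Proof of Theorem C]
(i) Put $\rho=(-g)^{-n}$. Since $\Theta=\int\sigma_t\,dt$, the image of $\nu$ under $\rho$ is Lebesgue measure on $]0,\infty[$. As $F$ is concave, \eqref{model} reads $\mu_F=F'(\rho)\,\nu$, where $F'$ is nonincreasing. The Hardy-Littlewood inequality and Lemma \ref{picone} give
$$
\mu_F(K)=\int_KF'(\rho)\,d\nu\le\int_0^{\nu(K)}F'(c)\,dc=F(\nu(K))\le F(\Ca_\W(K)).
$$

(ii) Take $g=\log|z|$, so that $\sigma_t$ is the normalized area measure on $\{|z|=e^{-t}\}$. Here $m(t)=\Phi(e^{-2nt})$, and \eqref{model} reads $\mu_F=\Phi'(|z|^{2n})\,dV/|\B|$. The same argument, now with Theorem B, gives
$$
\mu_F(K)\le\Phi\big(|K|/|\B|\big)\le F(\Ca_\B(K)).
$$

(iii) After a translation and a dilation, we may assume $0\in\W\subset\B$. By hypothesis we can choose $r_0\ge4$ so large that $B'=\{|z|<e^{-r_0}\}\Subset\W$ and that, for $t\ge r_0$,
$$
t^nm(t)\ \text{ is nonincreasing},\qquad2\sqrt t\,e^{-2n\sqrt t}\le m(t)\le1 .
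$$
Put $\omega(r)=r+3\sqrt r$ and $p(r)=m(\omega(\max(r,r_0)))$ for $r\in\R$. The measure $-dp$ is positive, finite and carried by $[r_0,\infty[$. The function
$$
\Phi(y)=\int\min(1,ye^{2nr})\,(-dp(r))
$$
is concave, and by Fubini's theorem
$$
\tilde m(t):=\Phi(e^{-2nt})=\int_0^\infty p(t-x)\,2ne^{-2nx}dx\ \ge\ p(t).
$$
Let $\tilde F$ and $\tilde H$ be the functions associated with $\tilde m$.

\vskip.1cm
\noindent{\it We have $\tilde F\le F$.} For $t\le r_0$, $\tilde m(t)=p(r_0)\le m(t)$. For $t\ge r_0$ we have $\omega(t-\sqrt t)\ge t+\sqrt t$. Splitting the integral at $x=\sqrt t$, we get
$$
\tilde m(t)\le m(t+\sqrt t)+e^{-2n\sqrt t}\le\frac{m(t)}{1+t^{-1/2}}+\frac{m(t)}{2\sqrt t}\le m(t).
$$

\noindent{\it We have $\tilde H\ge H-C_1$ for some constant $C_1$.} Indeed, for $\tau\ge r_0$,
$$
\tilde H(\tau)\ge\int_{r_0}^\tau m(\omega(r))^{1/n}dr\ge H(\tau)-H(\omega(r_0))-\frac32\int_{r_0}^\infty m(r)^{1/n}\frac{dr}{\sqrt r},
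$$
and the last integral converges because $m(r)^{1/n}=O(1/r)$.

\vskip.1cm
\noindent{\it The measure.} Let $\psi=-\tilde H(-\log|z|)$ and $\mu=\MA(\psi)$. This measure is finite and carried by $B'$. By (ii), for compact $K\subset\W$,
$$
\mu(K)\le\tilde F(\Ca_\B(K))\le F(\Ca_\W(K)).
$$
Let $\f\in\mF(\W)$ solve $\MA(\f)=\mu$, and put $C_2=\tilde H(r_0)$. Since $\psi+C_2\in\mF(B')$, comparison in $B'$ gives $\f\le\psi+C_2$ there. With $C=C_1+C_2$, the set $\{\f<-s\}$ therefore contains the ball $\{\log|z|<-H^{-1}(s+C)\}$. The capacity of this ball in $\W$ is at least its capacity in $\B$, which is $[H^{-1}(s+C)]^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary D]
We may assume $f\not\equiv0$ and, after a dilation, $\W^\sharp=\B$. The function
$$
\Phi(y)=\int_{\{|z|^{2n}<y\}}f^\sharp\,dV
$$
is concave. Put $F(c)=\Phi(\exp(-2nc^{-1/n}))$. The Hardy-Littlewood inequality and Theorem B give
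$$
\int_Kf\,dV\le\Phi(|K|/|\B|)\le F(\Ca_\W(K)).
$$
In the ball, $\mu_F=f^\sharp dV$, so $\psi=-H(-\log|z|)$ by uniqueness. Theorems A and B now yield
$$
|\{\f<-s\}|\le|\B|\,e^{-2nH^{-1}(s)}=|\{\psi<-s\}|,
$$
as well as $\sup|\f|\le H(\infty)=\sup|\psi|$.
\end{proof}

We close with three consequences of Theorem C.

First, in cases (i) and (ii) we have $\mu_F(\f_F<-s)=m(H^{-1}(s))$. So, for bounded $F$, Corollary \ref{energy} is an equality for $\mu_F$. The convergence of its integral is thus {\it necessary and sufficient} for the solutions of all $F$-dominated equations to lie in $\mE_\chi(\W)$. For $F(c)=\min(c,M)$ this shows that $e^{-n\f}$ need not be $\mu$-integrable.

Second, let $F(c)=\min(c^\alpha,M)$ with $\alpha>1$. Theorem A gives
$$
\sup_\W|\f|\le\frac\alpha{\alpha-1}\,M^{\frac{\alpha-1}{n\alpha}} .
$$
Case (ii) applies as soon as $M^{-1/(n\alpha)}\ge(n\alpha+1)/(2n)$. This form of Ko\l odziej's uniform estimate is then attained in the ball.

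Third, the convergence at $0$ of the integral defining $H$ cannot be dropped. Suppose that $F$ is concave and that this integral diverges. The measure $F'(\rho)\nu$ is still $F$-dominated, and it is larger than $\mu_{\min(F,j)}$ for every $j$. By comparison, any solution in $DMA(\W)$ would lie below all the functions $\f_{\min(F,j)}$. These decrease to $-\infty$, so there is no solution.

\end{document}
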